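# Dimension-free two-point deterministic equivalence for orthogonally invariant linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a non-asymptotic deterministic equivalence for $(z+AB)^{-1}M(z'+BA)^{-1}$. Here $A$ is any positive semidefinite matrix, $B$ is any orthogonally invariant one, and $z,z'$ are any two points off the negative axis. The error is relative and is controlled by two explicit spectral quantities, with no assumption on the dimension or the condition numbers. When $B$ has rank at most half the dimension, the error decays as the inverse square root of an effective rank of $B$, and this rate is attained. We deduce finite-size guarantees for gradient flow in linear models with correlated, heavy-tailed or orthogonal designs.

## I. Introduction

The test loss of a large learning system often falls as a power of training time, model size and data [2, 3]. Linear models with power-law spectra reproduce much of this behavior, and they can be solved by replacing random resolvents with deterministic equivalents [4, 5]. At finite training time, the loss contains two resolvents at different arguments.

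Atanasov, Bordelon, Zavatone-Veth, Paquette and Pehlevan [1] computed this two-point function for general orthogonally invariant noise $B$ by summing planar diagrams. They gave no error bound. They conjectured that their risk formulas remain accurate for rapidly decaying spectra, where the ambient dimension is no longer the relevant large parameter.

The rigorous results we know of fall into two groups. The first assumes independent samples. It includes two-resolvent laws in the proportional regime [6, 7], dimension-free ridge asymptotics [8, 9], and Cheng's dimension-free analysis of gradient flow and other spectral filters [10]. The second allows a general invariant $B$, but uses the dimension as the large parameter. It includes one-point error bounds and local laws [11, 12], and asymptotic second-order equivalences at a single ridge [13]. It also includes the limit law of Çakmak and Opper [14], at one real argument and for spectra bounded above and below.

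Here we prove the formula of [1] for general invariant $B$ and two complex arguments, with a dimension-free error. We start from Haagerup's centering of the resolvent [15], also used in [14], and switch on the Haar matrix along a Brownian motion. Related flows appear in [16, 17]. The operator norm is controlled by a moving barrier, an idea taken from [18].

- In Sections II and III, we define the model and write its loss as a two-point function.
- In Section IV, we state the equivalence and show that its rate is attained.
- In Section V, we prove it.
- In Section VI, we bound the error of the predicted learning curve of linear regression. For power-law data the bound is relative at every time.
- In Section VII, we turn to random features.

## II. Setup

We train weights $Fv\in\mathbb R^D$, where the feature map $F$ is fixed and $v$ is trainable. Linear regression is the case $F=I$. The design is $Z\Sigma^{1/2}\in\mathbb R^{P\times D}$, and the labels are $Zf$ with $f=\Sigma^{1/2}\bar w$. We also allow $f$ a component in $\ker\Sigma$, which acts as label noise.

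We assume only that the law of $Z$ is invariant under right multiplication by orthogonal matrices. This covers Gaussian rows with arbitrary correlations between samples, spherical rows with heavy-tailed radii, and random orthogonal designs. Put
$$A=\Sigma^{1/2}FF^\top\Sigma^{1/2},\qquad B=Z^\top Z/P .$$
We condition on $F$ and on the spectrum of $B$. Thus $A\succeq0$ is fixed, and $B=OB_0O^\top$ with $B_0\succeq 0$ diagonal and $O$ Haar orthogonal. We exclude the trivial cases $A=0$ and $B_0\propto I$.

For matrices of any size, $\operatorname{tr}=\operatorname{Tr}/D$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\|X\|_2=\|X\|_F/\sqrt D$. The letter $C$ denotes absolute constants.

### A. Degrees of freedom and the $S$-transform

We use the subordination theorem for free multiplicative convolution [19] in the following form. There are analytic functions $\kappa_A,\kappa_B$ on $\mathbb C\setminus(-\infty,0]$ with
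$$d:=\operatorname{tr}A(A+\kappa_A)^{-1}=\operatorname{tr}B(B+\kappa_B)^{-1},\qquad \kappa_A\kappa_B=z\,\frac{1-d}{d}.\tag{1}$$
They are positive on $(0,\infty)$, tend to $\infty$ along it, and satisfy $0<\arg\kappa\le\arg z$ for $\operatorname{Im}z>0$. The quantity $d$ is the degrees of freedom $\mathrm{df}_1$ of [1], and $\omega:=z/\kappa_A$ is the reciprocal of its $S$-transform $S_B$.

It follows that $\kappa_A,\kappa_B,\omega$ are complete Bernstein functions. By [20, Theorems 6.2 and 7.3], such a function has the form
$$c_0+c_1z+\int_{(0,\infty)}\frac{z}{z+u}\,m(du),\qquad c_0,c_1,m\ge0,\tag{2}$$
and its reciprocal is a nonnegative constant plus $\int_{[0,\infty)}(z+u)^{-1}\tilde m(du)$ with $\tilde m\ge0$.

### B. Centered resolvents

Define
$$\Gamma=(z+\omega A)^{-1},\qquad G=A\Gamma,\qquad h=(B+\kappa_B)^{-1}.$$
By (1), $g:=\operatorname{tr}G=\operatorname{tr}h=d/\omega=1/(\omega+\kappa_B)$. Hence the complex symmetric matrices
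$$\alpha=G-g,\qquad \beta=\frac{g-h}{g^2}=\frac{(B-\omega)h}{g}$$
are traceless. A prime means evaluation at $z'$, and $\omega[z,z']$ is the divided difference, equal to the derivative when $z=z'$. Put
$$a=\operatorname{tr}\alpha\alpha',\qquad b=\operatorname{tr}\beta\beta',\qquad \sigma=\frac{b}{1-ab},\qquad \gamma=\|\alpha\|_2^2\|\beta\|_2^2 .$$

**Lemma 1.** With $Q=\beta(1+\alpha\beta)^{-1}$,
$$(z+AB)^{-1}=(1-GQ)\Gamma,\qquad (B-\omega)(1-GQ)=Q.\tag{3}$$
Moreover $\gamma<1$, and
$$(1-ab)\,\omega[z,z']=b\operatorname{tr}A\Gamma\Gamma'.\tag{4}$$

*Proof.* We have $\Gamma(z+AB)=1+G(B-\omega)=(1+\alpha\beta)\,gh^{-1}$. Inverting, and using $h/g=1-g\beta$ and $(1+\alpha\beta)^{-1}=1-\alpha Q$, gives (3).

The resolvent identity for $h$, together with $\operatorname{tr}hh'=gg'(1+gg'b)$ and $\kappa_B=1/g-\omega$, gives
$$b(g-g')=(\omega'-\omega)(1+gg'b).\tag{5}$$
The resolvent identity for $G$ gives $g-g'=(z'-z)\operatorname{tr}A\Gamma\Gamma'+(\omega'-\omega)(a+gg')$. Eliminating $g-g'$ yields (4). At $z'=\bar z$ we have $ab=\gamma$, the right side of (4) is positive, and $\omega[z,\bar z]\ge0$. Hence $\gamma<1$. ∎

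The error will be governed by a stability factor and a small parameter:
$$\Lambda(z)=1+\frac{\|G\|_2^2\|\beta\|_2^2}{1-\gamma},\qquad \varepsilon(z)=\frac{\|G\|\,\|\beta\|_2+\|G\|_2\,\|\beta\|}{\sqrt D}.$$

## III. Dynamics of Gradient Flow

Run gradient flow on half the empirical risk from $v=0$. The residual $y_t=f-\Sigma^{1/2}Fv_t$ equals $e^{-tAB}f$. We study $R_t=y_t^\top\Theta y_t$. The choice $\Theta=I$ gives the test risk, and $\Theta=\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}$ gives the risk under a shifted covariance $\Sigma'$.

Let $\mathcal C$ be the upward contour made of the rays $\arg z=\pm3\pi/4$, $|z|\ge1/t$, and the arc $|z|=1/t$ that joins them through $1/t$. With $y(z)=(z+AB)^{-1}f$,
$$R_t=\frac1{(2\pi i)^2}\int_{\mathcal C}\int_{\mathcal C}e^{t(z+z')}\,y(z')^\top\Theta\,y(z)\,dz\,dz'.\tag{6}$$
The integrand is a two-point function with insertion $M=ff^\top$.

## IV. Two-Point Deterministic Equivalence

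The equivalence is
$$\boxed{\ \hat\Xi:=(z+AB)^{-1}M(z'+BA)^{-1}\ \simeq\ \Xi:=\Gamma M\Gamma'+\sigma\operatorname{tr}(\Gamma M\Gamma')\,GG'.\ }$$
This is the formula of [1]. To see this, note that $\omega=R_B(-g)$, where $R_B$ is the $R$-transform. The mixed $R$-transform of [1] is therefore $\rho=(\omega'-\omega)/(g-g')$, and (5) gives $\sigma=\rho/(1-\rho\operatorname{tr}GG')$. For a Marchenko–Pastur spectrum of ratio $q$, $\Lambda$ is the familiar factor $1/(1-q\,\mathrm{df}_2)$.

**Theorem 1.** For each $p\ge1$ there is a constant $K$, depending only on $p$, with the following property. Take any $D,A,B_0$, any $z,z'\notin(-\infty,0]$, and any fixed complex matrices $M,\Theta$. Let $\Lambda$ and $\varepsilon$ be the larger of their values at $z$ and $z'$. If $x\ge1$ and $\delta:=K\Lambda^Kx\varepsilon\le1$, then with probability at least $1-Kx^{-p}$,
$$|\operatorname{Tr}\Theta(\hat\Xi-\Xi)|\le\delta\,\|\Theta\|\,\|\Gamma M\Gamma'\|_*,\tag{7}$$
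$$|\operatorname{Tr}MQ|\le K\Lambda^Kx\,\|\beta\|_2\,\|M\|_*/\sqrt D.\tag{8}$$

For $z'=\bar z$ and $M\succeq0$ we have $\operatorname{Tr}\Xi=\Lambda\|\Gamma M\Gamma'\|_*$, so (7) is a relative bound.

### A. Size of the error

At a real point $\lambda>0$, write $T_A=A(A+\kappa_A)^{-1}$, and likewise $T_B$. Define the effective rank $n=\operatorname{Tr}T_B/\|T_B\|$.

**Lemma 2.** At $z=\lambda>0$,
$$n\ge\max\Big\{Dd,\frac{\operatorname{Tr}B}{\|B\|}\Big\},\qquad \varepsilon\le\frac{2}{(1-d)\sqrt n},\qquad \Lambda\le\frac{\operatorname{Tr}T_A}{\operatorname{Tr}T_A(1-T_A)}.$$
If $\operatorname{rank}B\le D/2$, then $d\le1/2$ for every $\lambda$.

*Proof.* The first claim follows from $\|T_B\|\le1$ and $T_B/\|T_B\|\succeq B/\|B\|$.

For the second, use $G=T_A/\omega$ and $\beta=\omega(T_B-d)/(d(1-d))$, with the bounds $\|T_A\|\le1$, $\|T_A\|_F^2\le Dd$, $\|T_B-d\|\le\|T_B\|$ and $\|T_B-d\|_F^2\le Dd\|T_B\|$.

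For the third, $\omega[\lambda,\lambda]\le\omega/\lambda$ because $\kappa_A$ increases. So (4) gives $\sigma\le\omega^2/\operatorname{tr}T_A(1-T_A)$, and $\Lambda=1+\sigma\operatorname{tr}G^2$.

The last claim follows from $Dd=\operatorname{Tr}T_B\le\operatorname{rank}B$. ∎

### B. Sharpness

In both examples, $z=z'=1$, $M=e_1e_1^\top$ and $\Theta=I$.

*The rate is attained.* Let $A=e_1e_1^\top$, and let $B_0$ be $D/P$ times a projection of rank $P\le D/2$. Then $n=P$. Also $\omega=\operatorname{tr}Bh/\operatorname{tr}h\le\operatorname{tr}B=1$, so $\Lambda\le2$ by Lemma 2. Here $\operatorname{Tr}\hat\Xi=(1+B_{11})^{-2}$, and $B_{11}$ is a rescaled Beta variable with mean $1$ and variance $2(D-P)/(P(D+2))$. The fluctuations are of order $n^{-1/2}$, however large $D$ is.

*The second term of $\varepsilon$ is needed.* Let $A=I$ and $B_0=\operatorname{diag}(0,\sqrt D-1,\dots,\sqrt D-1)$. Then $\kappa_B=1$, $\Lambda\to2$, and the first term of $\varepsilon$ tends to zero. However, $D\operatorname{Tr}\hat\Xi=1+(D-1)O_{11}^2$ converges in law to $1+\chi_1^2$. No deterministic equivalent exists in this case.

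## V. Proof of the Equivalence

### A. Normalization

We treat the four points $z,\bar z,z',\bar z'$ together. For $c>0$, replacing $(G,\beta)$ by $(cG,\beta/c)$ sends $Q$ to $Q/c$ and leaves $GQ$, $\Lambda$, $\varepsilon$ and the claims unchanged. At each point, choose $c$ so that
$$\|\beta\|_2=s:=\min\{1,(\|G\|_2\|\beta\|_2)^{1/2}\},$$
and put $\mu=(\|G\|+\|\beta\|)/\sqrt D$. Since $\gamma\le\|G\|_2^2\|\beta\|_2^2\le\Lambda$ and $\Lambda\ge1/(1-\gamma)$,
$$\|\alpha\|_2\le s\le\|G\|_2\le\sqrt\Lambda\,s,\qquad \mu s\le\varepsilon,\qquad \mu\le2\sqrt\Lambda\,s,\qquad \gamma\le\bar\gamma:=1-1/\Lambda.\tag{9}$$

It suffices to prove the theorem with $x^C$ in place of $x$ in the error bounds and in $\delta$. We then rename $x^C$ as $x$ and enlarge $p$.

### B. Switching on the Haar matrix

For $j<k$, let $X_{jk}=e_je_k^\top-e_ke_j^\top$. Take the stationary Brownian motion on the orthogonal group,
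$$dO=(D-1)^{-1/2}\sum_{j<k}X_{jk}O\,dW_{jk}-\tfrac12O\,du,$$
and evaluate it at time $u=\log r$ for $0<r\le1$. Then $\sqrt r\,O$ is a martingale in $r$ started at zero, and $O$ is Haar distributed at $r=1$. With standard Brownian motions $W_{jk}$ in the new time,
$$\mathcal U=\sqrt r\begin{pmatrix}0&O\\O^\top&0\end{pmatrix},\qquad d\mathcal U=\sum_{j<k}\mathcal V_{jk}\,dW_{jk},\qquad \mathcal V_{jk}=\frac1{\sqrt{D-1}}\begin{pmatrix}0&X_{jk}O\\(X_{jk}O)^\top&0\end{pmatrix}.$$
The $\mathcal V_{jk}$ are mutually orthogonal, so Bessel's inequality gives
$$\sum|\operatorname{Tr}\mathcal V_{jk}N|^2\le\frac8D\|N\|_F^2,\qquad \sum\|X\mathcal V_{jk}Y\|_F^2\le\frac8D\|X\|_F^2\|Y\|_F^2.\tag{10}$$

Let $E_1,E_2$ be the two block projections, and put $\mathcal S(N)=\sum\mathcal V_{jk}N\mathcal V_{jk}$. Applying $\sum X_{jk}YX_{jk}=Y^\top-\operatorname{Tr}Y$ to each block gives
$$\mathcal S(N)=\operatorname{tr}(E_2N)E_1+\operatorname{tr}(E_1N)E_2-\frac1r\sum_{i=1}^2\operatorname{tr}(E_i\mathcal UN)\,E_i\mathcal U+\mathcal R(N),\tag{11}$$
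with $\|\mathcal R(N)\|\le C\|N\|/D$. In particular, $\|\mathcal S(N)\|\le C\|N\|_*/D$.

Write $\beta=O\beta_0O^\top$ with $\beta_0$ diagonal, and define
$$\mathcal G_0=\operatorname{diag}(\alpha,-\beta_0),\qquad \mathcal F=(1+\mathcal U\mathcal G_0)^{-1},\qquad \mathcal G=\mathcal G_0\mathcal F,\qquad \mathcal K=\mathcal F\mathcal U .$$
The matrices $\mathcal G$ and $\mathcal K$ are symmetric, and $\mathcal F=1-\mathcal U\mathcal G=1-\mathcal K\mathcal G_0$. At $r=1$, the upper left block of $\mathcal K$ is $Q$. With $d\mathcal Y=d\mathcal U-\mathcal S(\mathcal G)\,dr$, Itô's formula gives
$$d\mathcal G=-\mathcal G\,d\mathcal Y\,\mathcal G,\qquad d\mathcal F=-\mathcal F\,d\mathcal Y\,\mathcal G,\qquad d\mathcal K=\mathcal F\,d\mathcal Y\,\mathcal F^\top.\tag{12}$$

### C. A priori bounds

Put
$$v=\frac1{1-r\bar\gamma},\qquad w=\frac v{\sqrt r},\qquad \theta=|\operatorname{tr}E_1\mathcal G|+|\operatorname{tr}E_2\mathcal G|+|\operatorname{tr}E_1\mathcal U\mathcal G|.$$
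Then $v\le\Lambda$ and $\int_0^1w\,dr\le C\log(2\Lambda)$. Initially $\theta=0$ and $\|\mathcal G\|_2^2\le2$.

Let $\tau$ be the first time at which $\|\mathcal G\|_2^2=5v$ or $\theta=D^{-1/2}$ at one of the four points, with $\tau=1$ if there is none. Up to $\tau$, the inverse $\mathcal F$ exists, $\|\mathcal F\|_2^2\le Cv$ and $\|\mathcal G\|^2\le5Dv$. By (11) and the symmetry of $\mathcal G$,
$$\|\mathcal S(\mathcal G)\|\le C\Big(\frac\theta{\sqrt r}+\frac{\|\mathcal G\|}D\Big)\le C\sqrt{\frac v{rD}}.\tag{13}$$

We write $X\lesssim Y$, or $X=\mathcal O(Y)$, if $|X|\le K\Lambda^Kx^CY$ for all $r\le\tau$ outside an event of probability $Kx^{-p}$. Only boundedly many such estimates are used. Each may therefore be assumed in later ones, by stopping at its first failure. Two facts will be used repeatedly:

- A continuous Euclidean martingale started at zero, with total quadratic variation at most $Y^2$, is $\lesssim Y$. This follows from the Burkholder–Davis–Gundy and Markov inequalities.
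- Grönwall's inequality with rate $Cw$ costs a factor $\lesssim1$.

**Lemma 3.** For fixed matrices $V,V'$ of unit Frobenius norm and a fixed matrix $L$,
$$\|\mathcal F^\top V\|_F\lesssim1,\qquad \|L\mathcal KV\|_F\lesssim\|L\|_2,\qquad \operatorname{Tr}V'^\top\mathcal KV\lesssim D^{-1/2}.$$

*Proof.* Let $\xi=\|\mathcal F^\top V\|_F^2$. By (10), (12) and (13), its drift is at most $Cw\xi$, and its quadratic variation grows at rate at most $C\|\mathcal G\|^2\xi^2/D\le Cv\xi^2$. Hence $\xi^p\exp(-K\int w)$ is a nonnegative supermartingale, and the first bound follows from the maximal inequality.

Now insert the first bound, applied to $V$, $V'$ and $L^\top$, into $d\mathcal K=\mathcal F\,d\mathcal Y\,\mathcal F^\top$. Estimating the martingale part by (10) and the drift by (13) gives the other two. ∎

**Lemma 4.** We have $\|\mathcal G-\mathcal G_0\|\lesssim s\mu\sqrt D$, and hence $\|\mathcal G\|\lesssim\mu\sqrt D$.

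The proof is in Appendix A. By (12) and (13), each of the three traces in $\theta$ has drift at most $Cw(\theta+\|\mathcal G\|/D)$. By (10), its quadratic variation is $\lesssim\mu^2/D$. Grönwall's inequality gives
$$\theta\lesssim\mu/\sqrt D,\qquad \|\mathcal S(\mathcal G)\|\lesssim\mu/\sqrt{rD}.\tag{14}$$

We also need bounds that see the block structure. Let $L_*=\operatorname{diag}(G,0)=E_1\mathcal G_0+gE_1$, so that $L_*\mathcal F=E_1\mathcal G+gE_1(1-\mathcal U\mathcal G)$. Since $|g|\le\mu\sqrt D$ and $|g|\lesssim s$, Lemma 4 gives
$$\|L\mathcal F\|\lesssim\mu\sqrt D\quad(L=\mathcal G_0\text{ or }L_*),\qquad \|L_*\mathcal FE_2\|\lesssim s\mu\sqrt D.\tag{15}$$
If $V=E_1V$ has unit Frobenius norm, then $E_2\mathcal F^\top V=-E_2\mathcal G_0\mathcal KV$, so
$$\|E_2\mathcal F^\top V\|_F\lesssim s.\tag{16}$$
Suppose that also $V'=E_1V'$ has unit norm. The $\mathcal V_{jk}$ are block off-diagonal, so every martingale term in $\operatorname{Tr}V'^\top\mathcal KV$ contains a factor bounded by (16). The drift is bounded by (14), and $\mu\lesssim s$. Thus
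$$\operatorname{Tr}V'^\top\mathcal KV\lesssim s/\sqrt D.\tag{17}$$

### D. The two-point function

Take any two of the four points, denoted again by unprimed and primed symbols. By transposition we may assume $s\le s'$. Let $\|\Theta\|=1$, and consider three insertions:
$$N_1=\mathcal G_0'E_1\mathcal G_0,\qquad N_2=\mathcal G_0'E_2\mathcal G_0,\qquad N_*=\operatorname{diag}(G'\Theta G,0).$$
Each has the form $L'\Theta_0L$, with $\|\Theta_0\|\le1$ and $L$ as in (15).

For each insertion $N$, define $\psi(N)=\psi_1E_1+\psi_2E_2$ by
$$\psi_1=\operatorname{tr}E_2N+rb\,\psi_2,\qquad \psi_2=\operatorname{tr}E_1N+ra\,\psi_1.\tag{18}$$
Since $|a|,|b|\le1$ and $|ab|\le\bar\gamma$, we have $|\psi_j(N_i)|\le Cv$ and $\psi_j(N)\lesssim ss'$. Differentiating (18) gives
$$\partial_r\psi(N)=\sum_i\psi_i(N)\,\psi(N_i).\tag{19}$$

For a test pair $(V',V)$, we track the error
$$e(N)=\operatorname{Tr}V'^\top\big[\mathcal K'N\mathcal K-r\psi(N)\big]V .$$
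We use five test pairs. One is a fixed *target pair* of unit Frobenius norms, supported in the first block. The others are the four *trace pairs*
$$D^{-1/2}(\mathcal G_0'E_i,\ \mathcal G_0E_i),\qquad D^{-1/2}(E_i,\ \mathcal G_0E_i),\qquad i=1,2 .$$
Let $\bar e(N)$ be the sum of $|e(N)|$ over the trace pairs. With $\tilde N=\mathcal F'^\top N\mathcal F$, equation (12) gives
$$d(\mathcal K'N\mathcal K)=\mathcal F'\,d\mathcal Y'\,\mathcal F'^\top N\mathcal K+\mathcal K'N\mathcal F\,d\mathcal Y\,\mathcal F^\top+\mathcal F'\mathcal S(\tilde N)\mathcal F^\top dr.\tag{20}$$

*The first two terms.* Lemma 3 and (15) give $\|V'^\top\mathcal K'N\mathcal F\|_F\lesssim s'\mu\sqrt D\,\|V'\|_F$, and similarly with the points exchanged. By (14) and (9), the drift from these terms is $\lesssim(\mu^2s'+\mu'^2s)/\sqrt r\lesssim\varepsilon/\sqrt r$. By (10), the martingale part $\mathcal M$ of $e(N)$ satisfies
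$$\mathcal M\lesssim(\mu s'+\mu's)\,\|V\|_F\|V'\|_F.\tag{21}$$

This improves to $\mathcal M\lesssim\varepsilon$ in two cases. For a trace pair, $\|V\|_F\le s$ and $s(\mu s'+\mu's)\le2\varepsilon$, because $s\le s'$. For the target pair with $N=N_*$, split $d\mathcal U$ into its two off-diagonal blocks. Then (15) and (16) supply an extra factor $s$ in the unprimed term and $s'$ in the primed term.

*The inner factor of the last term.* Using $\mathcal F=1-\mathcal K\mathcal G_0$ and $\mathcal U\mathcal F'^\top=\mathcal K'$,
$$\operatorname{tr}E_i\tilde N=\operatorname{tr}E_iN+\operatorname{tr}E_i\mathcal G_0'\mathcal K'N\mathcal K\mathcal G_0+\mathcal O(\varepsilon),\qquad \operatorname{tr}E_i\mathcal U\tilde N=-\operatorname{tr}E_i\mathcal K'N\mathcal K\mathcal G_0+\mathcal O(\varepsilon).\tag{22}$$
The omitted terms are linear in $\mathcal K$ or $\mathcal K'$. Lemma 3 bounds them by $\|N\|_2/\sqrt D\lesssim\min\{\mu s',\mu's\}\le\varepsilon$.

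The quadratic terms in (22) are exactly those tested by the trace pairs. Replace $\mathcal K'N\mathcal K$ in them by $r\psi(N)$. By (18), the first expression becomes $\psi_2$ for $i=1$ and $\psi_1$ for $i=2$. The second vanishes, because $\operatorname{tr}E_i\mathcal G_0=0$. Since also $\|\tilde N\|/D\lesssim\mu\mu'\lesssim\varepsilon$, formula (11) gives
$$\|\mathcal S(\tilde N)-\psi(N)\|\le r^{-1/2}\big(C\bar e(N)+\mathcal O(\varepsilon)\big).$$

*The outer factors of the last term.* Expand $\mathcal F'E_i\mathcal F^\top=(1-\mathcal K'\mathcal G_0')E_i(1-\mathcal G_0\mathcal K)$. By Lemma 3, the terms linear in $\mathcal K$ or $\mathcal K'$ contribute $\lesssim\mu+\mu'$. They are multiplied by $\psi_i(N)\lesssim ss'$, so the product is $\lesssim\varepsilon$. With (19), we obtain
$$\operatorname{Tr}V'^\top\mathcal F'\psi(N)\mathcal F^\top V=\partial_r\operatorname{Tr}V'^\top r\psi(N)V+\sum_i\psi_i(N)\,e(N_i)+\mathcal O(\varepsilon).$$

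Combining these estimates, every test pair satisfies
$$|e(N)|\le|\mathcal M|+\mathcal O(\varepsilon)+\int_0^r\Big[\frac C{\sqrt r}\|\mathcal F'^\top V'\|_F\|\mathcal F^\top V\|_F\,\bar e(N)+\sum_i|\psi_i(N)|\,|e(N_i)|\Big]dr.\tag{23}$$
For a trace pair, the product of Frobenius norms is at most $Cv$. We apply (23) four times.

1. For the trace pairs with $N_1,N_2$, the system is closed and has rate $Cw$. Hence $\bar e(N_i)\lesssim\varepsilon$.
2. For the trace pairs with $N_*$, step 1 and Grönwall's inequality give $\bar e(N_*)\lesssim\varepsilon$.
3. For the target pair with $N_1,N_2$, step 1, (21) and Grönwall's inequality give $e(N_i)\lesssim\mu s'+\mu's+\varepsilon$.
4. For the target pair with $N_*$, the bound of step 3 is multiplied by $\psi_i(N_*)\lesssim ss'$. With step 2, this gives $e(N_*)\lesssim\varepsilon$.

### E. Removing the stopping time

Take two conjugate points and $N=N_1+N_2$, so that $\tilde N=\mathcal G^*\mathcal G$. By (22), (18) and step 1,
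$$\|\mathcal G\|_2^2=\frac{a+b+2rab}{1-r^2ab}+\mathcal O(\varepsilon)\le4v+\mathcal O(\varepsilon).$$
By (14) and (9), $D\theta^2\lesssim\mu^2\lesssim\varepsilon$. If the constants in the hypothesis $\delta\le1$ are large enough, neither stopping condition can hold at $\tau$. So, outside an event of probability $Kx^{-p}$, all the estimates hold at $r=1$.

Any matrix of unit trace norm can be written as $VV'^\top$ with $\|V\|_F=\|V'\|_F=1$. Thus (17) is (8).

For (7), normalize $M$ and write $\Gamma M\Gamma'=VV'^\top$ in this way. By (3),
$$\operatorname{Tr}\Theta\hat\Xi=\operatorname{Tr}V'^\top(1-Q'G')\,\Theta\,(1-GQ)V .$$
By (17), the two terms linear in $Q$ or $Q'$ are $\lesssim\mu s+\mu's'\le2\varepsilon$. At $r=1$ we have $\psi_1(N_*)=\sigma\operatorname{tr}G'\Theta G$. By step 4, the quadratic term is therefore $\sigma\operatorname{tr}(G'\Theta G)\operatorname{Tr}V'^\top V+\mathcal O(\varepsilon)$. The total is $\operatorname{Tr}\Theta\Xi+\mathcal O(\varepsilon)$, which proves Theorem 1. ∎

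## VI. Application I: Linear Regression

### A. Gradient flow risk

Substituting $\Xi$ into (6) gives the predicted learning curve
$$\bar R_t=\frac1{(2\pi i)^2}\int_{\mathcal C}\int_{\mathcal C}e^{t(z+z')}\Big[f^\top\Gamma'\Theta\Gamma f+\sigma\operatorname{tr}(\Theta GG')\,f^\top\Gamma\Gamma'f\Big]dz\,dz'.\tag{24}$$

**Theorem 2.** There is an absolute constant $K$ with the following property. Let $t>0$, evaluate $d,n,\Lambda,T_A$ at $\lambda=1/t$, and suppose $d\le1/2$. If $x\ge1$ and $\delta:=K\Lambda^Kx\,n^{-1/2}\le1$, then with probability at least $1-1/x$,
$$|R_t-\bar R_t|\le\delta\,\|\Theta\|\,\|(1-T_A)f\|^2 .$$

The proof is in Appendix B. Up to the factor $\Lambda$, the scale $\|(1-T_A)f\|^2$ is the predicted ridge risk at ridge $1/t$. By Lemma 2, $n$ is large if the design has large stable rank $\operatorname{Tr}B/\|B\|$. It is also large, for any design, once the number $Dd$ of fitted degrees of freedom is large.

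### B. Power-law spectra

**Corollary 3.** Let $A=\Sigma=\operatorname{diag}(i^{-\nu})$ and $f_i^2=i^{-1-\zeta}$, with $\nu>1$ and $0<\zeta<2\nu$. Let $\Theta=I$ and $\operatorname{rank}B\le D/2$. There is $K=K(\nu,\zeta)$ such that, for every $D$, every spectrum of $B$, every $t>0$ and every $1\le x\le\sqrt n/K$,
$$\mathbb P\Big(\Big|\frac{R_t}{\bar R_t}-1\Big|>\frac{Kx}{\sqrt n}\Big)\le\frac1x,\qquad\text{where } n\ge\frac{\operatorname{Tr}B}{\|B\|}.$$

*Proof.* Implied constants depend only on $\nu,\zeta$. Let $T_i$ be the entries of $T_A$ at $\lambda=1/t$, and let $j$ be the first index with $T_j\le2/3$. Since $d\le1/2$, at least $D/4$ indices are $\ge j$.

If $j=1$, Lemma 2 gives $\Lambda\le3$. Otherwise $\kappa_A\asymp j^{-\nu}$, so $\sum T_i\asymp\sum T_i(1-T_i)\asymp j$, and $\Lambda$ is again bounded. In both cases, $\zeta<2\nu$ gives
$$\|(1-T_A)f\|^2\asymp\sum_{i\ge j}f_i^2\asymp j^{-\zeta}.$$
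It remains to bound $\bar R_t$ from below by this quantity.

Expand $\sigma=\sum_{k\ge0}a^kb^{k+1}$, and write each trace as a sum over eigenvalues. The second term in the bracket of (24) becomes a sum of products $\varphi(z)\varphi(z')$ with $\varphi(\bar z)=\overline{\varphi(z)}$. Each integrates to the square of a real number. Termwise integration is allowed, because $\sum|\varphi(z)|^2\le\Lambda(z)\|\Gamma f\|^2$ grows polynomially on $\mathcal C$ by (26) below. So the second term is nonnegative.

For the first term, $z+i^{-\nu}\omega$ is a complete Bernstein function and $\omega(\lambda)/\lambda\to0$ at infinity. Hence $(z+i^{-\nu}\omega)^{-1}=\int(z+u)^{-1}m_i(du)$ for a probability measure $m_i$, and
$$\bar R_t\ge\sum_if_i^2\Big(\int e^{-tu}\,m_i(du)\Big)^2 .$$
Also $\int u(u+\lambda)^{-1}m_i(du)=T_i$. For $i\ge j$, Markov's inequality gives $m_i([0,3\lambda])\ge1/9$. Therefore $\bar R_t\ge(e^{-3}/9)^2\sum_{i\ge j}f_i^2$, and Theorem 2 completes the proof. ∎

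## VII. Application II: Random Feature Regression

### A. Integrating over data

Theorem 2 places no condition on $A$, which may be singular. It therefore applies to $A=\Sigma^{1/2}FF^\top\Sigma^{1/2}$ for every realization of a feature map independent of the data. This justifies the data average of [1] at finite size, for every invariant design. For $\Theta=I$, the result (24) depends on $F$ only through one-point functions of $A$.

### B. Integrating over features

Suppose now that $FF^\top$ is itself orthogonally invariant, as for Gaussian or orthogonal features, or their products to any depth. Take $A=\Sigma$ and $B=FF^\top$, and put $H=A^{1/2}BA^{1/2}$. The one-point functions are then controlled as follows.

**Corollary 4.** Under the hypotheses of Theorem 1, for each fixed real $f$, with probability at least $1-Kx^{-p}$,
$$\big|f^\top\big[(z+H)^{-1}-\Gamma\big]f\big|\le\delta\,f^\top|\Gamma|f .$$

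*Proof.* The resolvent identity and (3) give $(z+H)^{-1}=\Gamma-\Gamma A^{1/2}QA^{1/2}\Gamma$. Apply (8), using $\|A^{1/2}\Gamma f\|^2\le\|G\|\,f^\top|\Gamma|f$. ∎

We do not propagate this second error through (24).

## VIII. Conclusion

The planar two-point formula holds at finite size for every orthogonally invariant noise matrix, with relative error $\Lambda^{O(1)}\varepsilon$. For power-law data and rank at most $D/2$, it predicts the gradient flow risk at each time to relative accuracy $n^{-1/2}$, with a constant independent of time, dimension and the spectrum of the design.

Several limits remain. The power of $\Lambda$ is not optimized, so the bound weakens near an interpolation threshold. The prediction uses the realized spectrum of $B$. Independent non-Gaussian coordinates, allowed in [7–10], are outside our invariance assumption. Finally, we treat the gradient flow term of [1], which is the one that needs two resolvents, and not the SGD noise kernel.

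## Appendix A: The Operator Norm Bound

We prove Lemma 4. Since $\mathcal G-\mathcal G_0=-\mathcal G_0\mathcal K\mathcal G_0$, Lemma 3 provides a deterministic $\Upsilon$, with $1\le\Upsilon\lesssim1$, such that $\|\mathcal G\|_2\le\Upsilon s$ and $\|\mathcal G-\mathcal G_0\|_2\le\Upsilon s^2$. Put $\eta=1/(\Upsilon s)$ and
$$\mathcal H=\begin{pmatrix}\mathcal G&\eta\mathcal G\\ \eta\mathcal G&\eta^2(\mathcal G-\mathcal G_0)\end{pmatrix},\qquad m_u=\operatorname{tr}|\mathcal H|^{2u}.$$
Then $m_1\le\|\mathcal G\|_2^2+3\le Cv$. By (12), $d\mathcal H=-\mathcal H\,d\mathcal Y\,\mathcal H$, where $d\mathcal Y$ is padded with zeros.

**Drift of the moments.** Apply Itô's formula to $m_k=\operatorname{tr}(\mathcal H^*\mathcal H)^k$ for an integer $k\ge1$. The terms containing $\mathcal S(\mathcal G)$ contribute at most $2k\|\mathcal S(\mathcal G)\|\,\|\mathcal H\|\,m_k\le Ckwm_k$, by (13).

The covariation of two factors at distance $l$ has the form $\operatorname{tr}(\mathcal S(W_1)W_2)$. Here $W_1$ and $W_2$ are corners of products of $l+1$ and $2k-l+1$ factors $\mathcal H$ or $\mathcal H^*$. By $\|\mathcal S(W)\|\le C\|W\|_*/D$ and Hölder's inequality, this covariation is at most $Cm_um_{k+1-u}$ with $u=(l+1)/2$. Each $l\in\{1,\dots,2k-1\}$ occurs at most $2k$ times.

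Since $m_u$ is log-convex, $u\mapsto m_um_{k+1-u}$ is convex on $[1,k]$. Half-integer terms are therefore bounded by the average of their integer neighbors, and every term is at most $m_1m_k$. Fix an integer $q\ge2$ with $2q-2\ge p$. Bounding the terms with an index below $q$ by $m_1m_k$, we obtain
$$\operatorname{drift}(m_k)\le Ck\Big(qw\,m_k+\sum_{\substack{j+j'=k+1\\ j,j'\ge q}}m_jm_{j'}\Big).\tag{25}$$

**The barrier.** Define
$$\ell(r)=2x\|\mathcal H(0)\|\exp\Big(K\int_0^rw\Big),\qquad \chi=\sum_{k\ge q}m_k\,\ell^{2-2k}.$$
Initially $\chi\le Cx^{-p}$. Stop when $\chi$ reaches $1$. Until then $\|\mathcal H\|/\ell$ stays below $1$ and bounded away from it, so Itô's formula applies termwise.

When $j+j'=k+1$, we have $\ell^{2-2k}=\ell^{2-2j}\ell^{2-2j'}$ and $k\le j+j'$. Since $2k-2\ge k$, (25) gives
$$\operatorname{drift}(\chi)\le(Cqw+C\chi-Kw)\sum_{k\ge q}k\,m_k\,\ell^{2-2k}.$$
This is nonpositive for $K$ large, because $\chi\le1\le w$. So the stopped $\chi$ is a nonnegative supermartingale, and it reaches $1$ with probability at most $Cx^{-p}$.

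Outside that event, $\|\mathcal H\|\le\ell\lesssim(1+\eta)\|\mathcal G_0\|$. Reading off the lower right block, and using $\|\mathcal G_0\|\le2\mu\sqrt D$,
$$\|\mathcal G-\mathcal G_0\|\lesssim\eta^{-2}(1+\eta)\,\mu\sqrt D\lesssim s\mu\sqrt D.\qquad∎$$

## Appendix B: From Resolvents to Time

We prove Theorem 2. Quantities without an argument are evaluated at $\lambda=1/t$. Put $f_\lambda=\Gamma f$, and normalize so that $\|f_\lambda\|=\|\Theta\|=1$. Then $\|(1-T_A)f\|^2=\lambda^2$.

### 1. Comparison along the contour

For $z\in\mathcal C$, put $k=|z|/\lambda\ge1$. Call two quantities comparable if the modulus of their ratio lies between $(Ck^C)^{-1}$ and $Ck^C$.

The terms in (2) have arguments in an interval of length at most $3\pi/4$, and $|z+u|\asymp|z|+u$ for $u\ge0$. So every complete Bernstein function is comparable at $z$ and $\lambda$. This applies to the eigenvalues of $\Gamma^{-1}$ and $h^{-1}$. The eigenvalues $h_j$ of $h$ lie in such a sector too, so $g=\operatorname{tr}h$ is comparable at the two points.

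Next, with $B_j$ the eigenvalues of $B$, we have $h_j-h_l=(B_l-B_j)h_jh_l$, and
$$\|\beta\|_2^2=\frac{1}{2D^2|g|^4}\sum_{j,l}|h_j-h_l|^2,\qquad \|\beta\|\asymp|g|^{-2}\max_{j,l}|h_j-h_l|.$$
Hence $\varepsilon(z)$ is comparable to $\varepsilon(\lambda)$.

Finally, $\omega[z,\bar z]=c_1+\int u|z+u|^{-2}m(du)$ is comparable to $\omega[\lambda,\lambda]$. By (4), $\Lambda(z)$ is then comparable to $\Lambda$. With Lemma 2,
$$\Lambda(z)\le Ck^C\Lambda,\qquad \varepsilon(z)\le Ck^Cn^{-1/2},\qquad \|\Gamma(z)f\|\le Ck^C.\tag{26}$$

### 2. One event that controls the whole contour

Apply Theorem 1 at $z=z'=\lambda$ with $p=1$, choosing its confidence parameter $x_0$ so that $K\Lambda^Kx_0=\sqrt n/4$. Use (7) with $(M,\Theta)=(ff^\top,I)$, and use (8) with $M=f_\lambda f_\lambda^\top$ and with $M=G^2$. Write $y=y(\lambda)$. On an event $\mathcal E$ with $\mathbb P(\mathcal E^c)\le K\Lambda^Kn^{-1/2}$,
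$$\|y\|^2\le2\Lambda,\qquad |f_\lambda^\top Qf_\lambda|\le\sqrt n\,\|\beta\|_2/\sqrt D,\qquad |\operatorname{Tr}G^2Q|\le Dg .$$

Let $H=A^{1/2}BA^{1/2}$ and $Y=A^{1/2}(\lambda+H)^{-1}A^{1/2}\succeq0$. By (3), $Y=G-GQG$, so $\|Y\|\le\operatorname{Tr}Y\le2Dg$. Also by (3), $y=f_\lambda-GQf_\lambda$ and $(B-\omega)y=Qf_\lambda$. As $G\succeq0$,
$$y^\top By\le\omega\|y\|^2+f_\lambda^\top Qf_\lambda .$$
Now $Dg\omega=Dd\le n$ and $g\|\beta\|_F=\|T_B-d\|_F/(1-d)\le2\sqrt n$. Therefore $\|Y\|\,y^\top By\le8\Lambda n$ on $\mathcal E$.

For $z\in\mathcal C$, the resolvent identity gives
$$zy(z)-\lambda y=(z-\lambda)\,A^{1/2}(z+H)^{-1}A^{1/2}By .$$
Since $H|z+H|^{-2}\preceq C(\lambda+H)^{-1}$, the right side has norm at most $C|z|(\|Y\|\,y^\top By)^{1/2}$. Thus $\|y(z)\|^2\le C\Lambda n$ on $\mathcal E$, simultaneously for all $z\in\mathcal C$.

### 3. Integration

Let $\Delta(z,z')=|\operatorname{Tr}\Theta(\hat\Xi-\Xi)|$ with $M=ff^\top$. Cauchy–Schwarz gives $|\sigma\operatorname{tr}\Theta GG'|\le\sqrt{\Lambda(z)\Lambda(z')}$. Together with (26) and the preceding bound, this shows that $\Delta\le C(kk')^C\Lambda n$ on $\mathcal E$.

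Put $\delta_0=K(kk'\Lambda)^Kn^{-1/2}$. By (26) and Theorem 1 with $p=3$, we have $\mathbb P(\Delta>u\delta_0)\le Ku^{-3}$ for $1\le u\le1/\delta_0$. Hence
$$\mathbb E[1_{\mathcal E}\Delta]\le K\delta_0+K\delta_0^3\,(kk')^C\Lambda n\le K'(kk'\Lambda)^{K'}n^{-1/2}.$$
The first inequality holds trivially if $\delta_0>1$.

Since $\int_{\mathcal C}|e^{tz}|\,k^{K'}|dz|\le K''\lambda$, equations (6) and (24) give, after renaming the constant,
$$\mathbb E\big[1_{\mathcal E}|R_t-\bar R_t|\big]\le K\Lambda^Kn^{-1/2}\lambda^2 .$$
For a large enough constant in Theorem 2, the hypothesis $\delta\le1$ gives $\mathbb P(\mathcal E^c)\le1/(2x)$. Markov's inequality completes the proof. ∎
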